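\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Sign-changing solutions without perturbation]
{A direct approach to sign-changing solutions of Kirchhoff equations
with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using one truncation and Ekeland's variational principle, we give a short proof
of the theorems of Z.~Liu, Y.~Lou and J.~Zhang on radial sign-changing solutions of
$$
-\left(a+b\int_{\R^3}|\nabla u|^2\right)\Delta u+V(x)u=f(u),\quad x\in\R^3.
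$$
Here $a,b>0$ are arbitrary, $V$ need not be coercive, and the continuous
nonlinearity $f$ may be any power $|u|^{p-2}u$ with $p\in(2,6)$. We obtain a
ground state sign-changing solution, infinitely many sign-changing solutions for
odd $f$, and \emph{energy doubling} for powers and small $b$. The proof uses no
vanishing perturbation, no descending flow and no genus. It also works under a
weaker condition on $V$, whose constant is optimal for $p\in(2,4)$, and it
dispenses with the extra hypotheses previously imposed for energy doubling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is concerned with solutions of the Kirchhoff equation
\begin{equation}\label{K}\tag{K}
-\left(a+b\int_{\R^3}|\nabla u|^2\right)\Delta u+V(x)u=f(u),
\quad u\in H^1(\R^3),
\end{equation}
that take both signs, where $a,b>0$ and $V$, $f$ are continuous. The nonlocal
coefficient comes from Kirchhoff's model \cite{Kirchhoff} of a string whose
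tension depends on its elongation. It adds a term of degree four to the energy.
If the primitive of $f$ grows more slowly than this, the usual argument for the
boundedness of Palais--Smale sequences breaks down.

\subsection{Overview and motivation}
Deng, Peng and Shuai \cite{DPS} found radial solutions with any prescribed number
of nodes when $f(t)/|t|^3$ is increasing. This excludes $f(t)=|t|^{p-2}t$ with
$p\in(2,4)$. Sun, Li, Cencelj and Gabrov\v sek \cite{SLCG} covered these powers
for coercive $V$ by adding a small higher order term, as had been done for the
Schr\"odinger--Poisson system in \cite{LWZ}.

Liu, Lou and Zhang \cite{LLZ} then treated radial potentials without coercivity.
They add to $f(u)$ the two terms $\beta|u|^{r-2}u$ and
$-\lambda\|u\|_2^{2\alpha}u$ and construct a descending flow for the perturbed
functional. They apply two abstract theorems of Liu, Liu and Wang \cite{LLW} on
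invariant sets, and let $\lambda,\beta\to0$. A further minimax argument, for a
comparison functional, shows that infinitely many solutions survive in the limit.
More recently, Fan, Squassina and Zhang \cite{FSZ} prescribed the number of nodes
for powers $p\in(3,4)$, provided that $b$ is below a threshold depending on that
number. For arbitrary $b$ and general $f$, we know of no proof of the results of
\cite{LLZ} other than the perturbative one.

\subsection{The question}
This leads us to ask the following.
\begin{problem}
Can the results of \cite{LLZ} be proved in full without approximate solutions and
without the theory of invariant sets of descending flows?
\end{problem}

\section{Main results}
We show that they can, using only classical tools.

\subsection{Variational setting}
Our standing hypotheses are
\begin{itemize}
\item[($V_1$)] $V\in C(\R^3,\R)$ is radial and $\inf V>0$;
\item[($f_1$)] $f\in C(\R,\R)$ and $f(t)=o(t)$ as $t\to0$;
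\item[($f_2$)] $f(t)=O(|t|^{p-1})$ as $|t|\to\infty$, for some $p\in(2,6)$;
\item[($f_3$)] $tf(t)\ge\mu F(t)>0$ for all $t\ne0$ and some $\mu>2$, where
$F(t)=\int_0^tf$;
\item[($V_2'$)] $V$ is differentiable in $r=|x|>0$, and $rV'(r)\le\theta V(r)$
for some $\theta>0$ with
$$\theta(4-\mu)<\mu-2.$$
\end{itemize}

\begin{remark}
Condition ($V_2$) of \cite{LLZ} requires
$(\nabla V(x),x)\le\frac{\mu-2}{\mu}V(x)$, where $\mu$ is, as in the proofs there,
the exponent in ($f_3$). It also requires
$(\nabla V(x),x)\in L^\infty\cup L^{3/2}$. Since $4-\mu<\mu$, the first
requirement alone gives ($V_2'$) with $\theta=\frac{\mu-2}{\mu}$.
\end{remark}

Write $D(u)=\int|\nabla u|^2$ and $P(u)=\int Vu^2$. We work in the Hilbert space
$$
E=\{u\in H^1(\R^3):\ u\text{ is radial},\ P(u)<\infty\},\qquad
\|u\|^2=\langle u,u\rangle=aD(u)+P(u).
$$
It embeds continuously in $L^2$ and, by Strauss \cite{Strauss}, compactly in
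$L^p$. A \emph{solution} of \eqref{K} is a critical point of the $C^1$ functional
$$
I(u)=I_b(u)=\frac12\|u\|^2+\frac b4D(u)^2-\int F(u),\quad u\in E.
$$
Averaging test functions over rotations shows that such a point satisfies
\eqref{K} against every function in $C_0^\infty(\R^3)$. It is
\emph{sign-changing} if both $u^\pm=\max\{\pm u,0\}$ are nonzero.

\subsection{Existence}
\begin{theorem}[Existence]\label{T1}
Assume $(V_1)$, $(V_2')$ and $(f_1)$--$(f_3)$. Then \eqref{K} has a radial ground
state sign-changing solution, that is, one of least energy among the
sign-changing solutions in $E$.
\end{theorem}

The proof rests on two observations. We describe them together with the sources
of the ideas involved.
\begin{itemize}
\item[(1)] We replace the coefficient $a+bD(u)$ by $a+b\min\{D(u),L\}$, which
makes the Palais--Smale condition easy. The critical points of the new functional
satisfy an a priori bound \emph{independent of $L$ and $b$}. Thus one large $L$
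already yields exact solutions of \eqref{K}, whatever $b$ is. Truncation of the
Kirchhoff coefficient goes back to Alves, Corr\^ea and Ma \cite{ACM}. Cut-offs
were combined with the Pohozaev identity by Li, Li and Shi \cite{LLS}, for a small
nonlocal term, and by Yao and Mu \cite{YM} on the nodal Nehari set. As in
\cite{LY,SLCG,LLZ}, our bound combines the Nehari and Pohozaev relations.
\item[(2)] We apply Ekeland's principle in a space of maps, as in a well-known
proof of the mountain pass theorem (see \cite{MW}), but take the supremum only
away from the cones of functions of one sign. It is then enough to move each point
along a segment, so convexity takes the place of flow invariance. The estimate
near the cones is due to Bartsch, Liu and Weth \cite{BLW}, and the auxiliary
operator with frozen coefficient is taken from \cite{LWZ,SLCG,LLZ}. Miranda's
theorem was used for nodal solutions by Cerami, Solimini and Struwe \cite{CSS}.
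\end{itemize}

\begin{remark}
The bound on $\theta$ is optimal. Let $f(t)=|t|^{p-2}t$, $\mu=p\in(2,4)$,
$\theta=\frac{p-2}{4-p}$ and $V=(1+|x|^2)^{\theta/2}$, so that $rV'\le\theta V$.
Comparing $|t|^{4-p}$ with $|x|$ gives $|t|^p\le|x|^\theta t^2+t^4/|x|$. By the
Hardy and Sobolev inequalities, any solution satisfies
$$
aD(u)+bD(u)^2=\int|u|^p-P(u)\le\big\|u/|x|\big\|_2\|u\|_6^3\le CD(u)^2 .
$$
Hence $u=0$ is the only solution when $b\ge C$.
\end{remark}

\subsection{Multiplicity}
\begin{theorem}[Multiplicity]\label{T2}
Assume $(V_1)$, $(V_2')$ and $(f_1)$--$(f_3)$, and let $f$ be odd. Then \eqref{K}
has radial sign-changing solutions $u_k$ with $I(u_k)\to\infty$.
\end{theorem}

The proof is that of Theorem \ref{T1}, with the Borsuk--Ulam theorem in place of
Miranda's. The energies are pushed up by subspaces of growing codimension, as in
the symmetric mountain pass theorem \cite{AR,Rab}.

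\subsection{Energy doubling}
Let $c_b=\inf\{I_b(u):u\in E\setminus\{0\},\ I_b'(u)=0\}$. For $b=0$, problem
\eqref{K} becomes
\begin{equation}\label{local}
-a\Delta u+V(x)u=f(u).
\end{equation}

\begin{theorem}[Energy doubling]\label{T3}
Let $f(u)=|u|^{p-2}u$ with $p\in(2,6)$, and assume $(V_1)$ and $(V_2')$. There is
$b^*>0$ such that $I_b(w)>2c_b$ whenever $0<b<b^*$ and $w\in E$ is a
sign-changing solution of \eqref{K}. Moreover, if $b_n\to0^+$ and $w_{b_n}$ are
ground state sign-changing solutions for $b=b_n$, then a subsequence converges in
$E$ to a sign-changing solution of \eqref{local}.
\end{theorem}

\begin{remark}
Theorems \ref{T1}--\ref{T3} contain Theorems 2.1--2.3 of \cite{LLZ}. The
conditions ($V_4$) and ($V_5$) of that paper, which make the positive solution of
\eqref{local} unique, are not needed. As in the proof in \cite{LLZ}, the
convergence concerns ground state sign-changing solutions. By Theorem \ref{T2},
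it cannot hold for arbitrary ones.
\end{remark}

\subsection{Organization of this paper}
Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems in turn. Besides
the embeddings above, we quote the following classical results. The last one is
needed only in Section \ref{S5}.
\begin{itemize}
\item \emph{Ekeland's principle} \cite{Ekeland}. Let $\Phi$ be a lower
semicontinuous real function, bounded below, on a complete metric space $\Gamma$.
Given $\psi\in\Gamma$ and $\eps>0$, there is $\gamma\in\Gamma$ with
$\Phi(\gamma)\le\Phi(\psi)$ and
$\Phi(\gamma')\ge\Phi(\gamma)-\eps\operatorname{dist}(\gamma,\gamma')$ for all
$\gamma'\in\Gamma$.
\item \emph{Miranda's theorem} \cite{Miranda}. Let $h_1,h_2$ be continuous on
$[a_1,b_1]\times[a_2,b_2]$, with $h_i\le0$ on $\{x_i=a_i\}$ and $h_i\ge0$ on
$\{x_i=b_i\}$. Then $h_1$ and $h_2$ have a common zero.
\item \emph{The Borsuk--Ulam theorem} (see \cite{Rab}). If $U$ is a bounded
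symmetric open neighborhood of $0$ in $\R^n$, then every odd continuous map
$\partial U\to\R^{n-1}$ has a zero.
\item \emph{The mountain pass theorem} \cite{AR}. Let $J\in C^1(E,\R)$ satisfy
the Palais--Smale condition. If $J(0)=0$, $\inf_{\|u\|=\rho}J>0$, $\|e\|>\rho$ and
$J(e)<0$, then $J$ has a critical value in $(0,\max_{0\le t\le1}J(te)]$.
\end{itemize}

\noindent\textbf{Notations.}
\begin{itemize}
\item Integrals without limits are over $\R^3$, and $\|\cdot\|_q$ is the norm of
$L^q(\R^3)$.
\item $N(u):=\|u\|_2+\|u\|_p$, and $C_0$ is a constant with $N(u)\le C_0\|u\|$ on
$E$.
\item $B_n$ is the closed unit ball of $\R^n$.
\end{itemize}

\section{Existence}\label{S3}
By ($f_1$) and ($f_2$), for each $\eps>0$ there is $C_\eps>0$ with
\begin{equation}\label{growth}
|f(t)|\le\eps|t|+C_\eps|t|^{p-1},\quad t\in\R.
\end{equation}
We fix $\eps_0>0$, and then $\delta>0$, so small that
\begin{equation}\label{delta}
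C_0^2\big(\eps_0+C_{\eps_0}(2\delta)^{p-2}\big)\le\tfrac12 .
\end{equation}
Since $\int F(u)\le\frac12(\eps_0+C_{\eps_0}\|u\|_p^{p-2})N(u)^2$, it follows that
\begin{equation}\label{low}
I_0(u)\ge\tfrac14\|u\|^2\quad\text{if }\|u\|_p\le2\delta.
\end{equation}

\subsection{The truncated problem}
For $L\in(0,\infty]$ put $d(u)=\min\{D(u),L\}$, $A(u)=a+bd(u)$ and
\begin{equation}\label{J}
\begin{aligned}
J(u)&:=I(u)-\frac b4\big((D(u)-L)^+\big)^2\\
&\phantom{:}=\frac12\big(A(u)D(u)+P(u)\big)-\frac b4d(u)^2-\int F(u).
\end{aligned}
\end{equation}
Then $J\in C^1(E,\R)$, $I_0\le J\le I$, and
$$
J'(u)\varphi=A(u)\int\nabla u\nabla\varphi+\int Vu\varphi-\int f(u)\varphi .
$$
If $D(u)\le L$, then $J(u)=I(u)$ and $J'(u)=I'(u)$. In particular, $J=I$ for
$L=\infty$.

\begin{lemma}\label{bound}
There is $C_*>0$, depending only on $\mu$ and $\theta$, such that
$$\|u\|^2\le C_*J(u)\quad\text{whenever }J'(u)=0 .$$
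Consequently, a critical point of $J$ with $C_*J(u)\le aL$ solves \eqref{K} and
has $I(u)=J(u)$.
\end{lemma}

\begin{proof}
We omit the argument $u$ in $A,D,P,d$. The profile $u(r)$ is continuous for $r>0$
and solves $A(r^2u')'=r^2(Vu-f(u))$ weakly, so $u\in C^2(0,\infty)$. Let
$H(r)=r^3(Au'^2-Vu^2+2F(u))$. By the equation and ($V_2'$),
$$
H'=r^2\big(6F(u)-Au'^2-(3V+rV')u^2\big)
\ge r^2\big(6F(u)-Au'^2-(3+\theta)Vu^2\big).
$$
The right side is continuous and integrable on $(0,\infty)$. Also $H(r)/r$ is
integrable, so $H$ tends to $0$ along some sequences $r_n\to0$ and $s_n\to\infty$.
Integrating over $[r_n,s_n]$ and letting $n\to\infty$ gives the first inequality in
$$
6\int F(u)\le AD+(3+\theta)P,\qquad \mu\int F(u)\le AD+P .
$$
The second follows from $J'(u)u=0$ and ($f_3$). Since $bd^2\le AD$, formula
\eqref{J} gives $J(u)\ge\frac14AD+\frac12P-\int F(u)$. Therefore
$$
12J(u)\ge AD-2\theta P,\qquad 4\mu J(u)\ge2(\mu-2)P-(4-\mu)AD .
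$$
Multiply these by $\mu-2$ and $\theta$ respectively and add:
$$
\big(12(\mu-2)+4\mu\theta\big)J(u)\ge\big(\mu-2-\theta(4-\mu)\big)AD .
$$
By ($V_2'$), this bounds $AD$ by a multiple of $J(u)$. The inequality for
$4\mu J(u)$ then does the same for $P$. Both assertions follow, because
$aD\le\|u\|^2\le AD+P$.
\end{proof}

For a number $A\ge a$ and $u\in E$, the Riesz theorem gives a unique
$v=T_Au\in E$ with
\begin{equation}\label{T}
A\int\nabla v\nabla\varphi+\int Vv\varphi=\int f(u)\varphi
\quad\text{for all }\varphi\in E.
\end{equation}
Set $Tu=T_{A(u)}u$. Then
$J'(u)\varphi=A(u)\int\nabla(u-Tu)\nabla\varphi+\int V(u-Tu)\varphi$, and so
\begin{equation}\label{grad}
J'(u)(u-Tu)\ge\|u-Tu\|^2,\qquad
\|u-Tu\|\le\|J'(u)\|\le\frac{A(u)}a\|u-Tu\| .
\end{equation}

\begin{lemma}\label{compact}
\begin{itemize}
\item[(1)] If $A_n\to A$ in $[a,\infty)$ and $u_n\rightharpoonup u$ in $E$, then
$T_{A_n}u_n\to T_Au$ in $E$. In particular, $T$ is continuous and maps bounded sets
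to relatively compact sets.
\item[(2)] If $L<\infty$, then $J$ satisfies the Palais--Smale condition.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Given $\eps>0$, let $g(t)$ be $f(t)$ truncated at $\pm\eps|t|$, and let
$h=f-g$. Then $h$ is continuous and $|h(t)|\le C_\eps|t|^{p-1}$. Since $u_n\to u$
in $L^p$, we have $h(u_n)\to h(u)$ in $L^{p/(p-1)}$, while
$\|g(u_n)-g(u)\|_2\le\eps(\|u_n\|_2+\|u\|_2)$. Hence $f(u_n)\to f(u)$ in $E^*$.
Subtracting the equations for $v_n=T_{A_n}u_n$ and $v=T_Au$ and testing with
$v_n-v$, we get
$$\|v_n-v\|\le\|f(u_n)-f(u)\|_{E^*}+a^{-1}|A_n-A|\,\|v\|\to0 .$$

(2) By \eqref{J} and ($f_3$),
$\mu J(u)-J'(u)u\ge(\frac\mu2-1)\|u\|^2-\frac\mu4bL^2$. So a Palais--Smale
sequence $\{u_n\}$ is bounded. By \eqref{grad} we have $u_n-Tu_n\to0$, and (1)
gives a convergent subsequence.
\end{proof}

\subsection{Invariant subsets and a minimax principle}
Consider the open set
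$$\Omega=\{u\in E:\ N(u^+)>\delta,\ N(u^-)>\delta\},$$
which depends on neither $b$ nor $L$. Every element of $\overline\Omega$ changes
sign.

\begin{lemma}\label{cone}
If $u$ belongs to one of the sets $\{u\ge0\}$, $\{u\le0\}$, $E\setminus\Omega$,
then the segment $[u,Tu]$ lies in that set. Every sign-changing solution of
\eqref{K} lies in $\Omega$.
\end{lemma}

\begin{proof}
Let $v=Tu$ and suppose $N(u^+)\le\delta$. Take $\varphi=v^+$ in \eqref{T}. Since
$f(t)\le0$ for $t\le0$, \eqref{growth} and H\"older's inequality give
$$
C_0^{-2}N(v^+)^2\le\|v^+\|^2\le\int f(u^+)v^+
\le\big(\eps_0+C_{\eps_0}\delta^{p-2}\big)N(u^+)N(v^+).
$$
Negative parts are handled with $\varphi=-v^-$. By \eqref{delta}, for each sign,
\begin{equation}\label{contract}
N(u^\pm)\le\delta\quad\Longrightarrow\quad N((Tu)^\pm)\le\tfrac12N(u^\pm).
\end{equation}
The functions $u\mapsto N(u^\pm)$ are convex. So $N(u^\pm)\le\delta$ implies
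$N(w^\pm)\le N(u^\pm)$ for all $w\in[u,Tu]$, which proves the first assertion. For
the second, apply \eqref{contract} with $L=\infty$ and $Tu=u$.
\end{proof}

\begin{lemma}\label{psi}
For each $n\ge1$ there are nonnegative $e_1,\dots,e_n\in E$ such that the map
$\psi(y)=\sum_iy_ie_i$ satisfies $I(\psi(y))<0$ for all $y\in\partial B_n$.
\end{lemma}

\begin{proof}
By ($V_2'$) we can choose $\kappa$ with $\max\{0,4-\mu\}<\kappa<(\mu-2)/\theta$.
Integrating ($V_2'$) and ($f_3$) gives $V(tx)\le t^\theta V(x)$ and
$F(ts)\ge t^\mu F(s)$ for $t\ge1$. Hence $v^t:=tv(\cdot/t^\kappa)$ satisfies
$$
I(v^t)\le\frac a2t^{2+\kappa}D(v)+\frac b4t^{4+2\kappa}D(v)^2
+\frac12t^{2+(3+\theta)\kappa}P(v)-t^{\mu+3\kappa}\int F(v),\quad t\ge1.
$$
The last exponent is strictly the largest. Thus $I(v^t)\to-\infty$ as
$t\to\infty$, uniformly on compact subsets of $E\setminus\{0\}$. Take linearly
independent nonnegative $v_1,\dots,v_n\in E$ and put $e_i=v_i^t$ with $t$ large.
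\end{proof}

Given such a map $\psi$, let $\Gamma_n$ be the set of all $\gamma\in C(B_n,E)$
such that
\begin{itemize}
\item[(i)] $\gamma=\psi$ on $\partial B_n$;
\item[(ii)] $\gamma(y)\ge0$ whenever $\psi(y)\ge0$, and $\gamma(y)\le0$ whenever
$\psi(y)\le0$;
\item[(iii)] $\gamma$ is odd if $f$ is odd.
\end{itemize}
This set contains $\psi$ and is complete for the uniform distance.

\begin{proposition}\label{minimax}
Let $\Sigma\subset\Omega$ satisfy $\alpha:=\inf_\Sigma I_0>0$, and suppose that
$\gamma(B_n)\cap\Sigma\ne\emptyset$ for all $\gamma\in\Gamma_n$. Then \eqref{K}
has a sign-changing solution $u$ with
$$\alpha\le I(u)\le\beta:=\max_{B_n}I\circ\psi .$$
\end{proposition}

\begin{proof}
Take $L=C_*\beta/a$ and define
$$
\Phi(\gamma)=\sup\{J(v):\ v\in\gamma(B_n)\cap\Omega\},\quad\gamma\in\Gamma_n .
$$
Then $\alpha\le\Phi<\infty$ and $\Phi(\psi)\le\beta$. Since $\Omega$ is open,
$\Phi$ is lower semicontinuous. Given $\eps>0$, let $\gamma$ be provided by
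Ekeland's principle, and put $c=\Phi(\gamma)\in[\alpha,\beta]$. The field
$$
X(v)=\min\Big\{1,\frac{J(v)^+}{\alpha}\Big\}\,\frac{Tv-v}{1+\|Tv-v\|}
$$
is continuous, has norm at most $1$, vanishes on $\psi(\partial B_n)$, and is odd
if $f$ is. For $0<h\le1$ the point $v+hX(v)$ lies on $[v,Tv]$. By Lemma
\ref{cone}, $\gamma+hX\circ\gamma\in\Gamma_n$, and therefore
$\Phi(\gamma+hX\circ\gamma)\ge c-\eps h$. So there is $v_h\in\gamma(B_n)$ with
$$
v_h+hX(v_h)\in\Omega,\qquad J(v_h+hX(v_h))\ge c-2\eps h .
$$
By Lemma \ref{cone} again, $v_h\in\Omega$, whence $J(v_h)\le c$. As $\gamma(B_n)$
is compact, $v_h\to v\in\overline\Omega$ along a sequence $h\to0$. The two
inequalities for $J$ give $J(v)=c\ge\alpha$ and, by the mean value theorem,
$J'(v)X(v)\ge-2\eps$. In view of \eqref{grad},
$$
\frac{\|v-Tv\|^2}{1+\|v-Tv\|}\le2\eps .
$$
Taking $\eps=1/j$, we obtain $u_j\in\overline\Omega$ with
$\alpha\le J(u_j)\le\beta$ and $u_j-Tu_j\to0$. Since $A(u_j)\le a+bL$,
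\eqref{grad} gives $J'(u_j)\to0$. By Lemma \ref{compact}(2), a subsequence
converges to a critical point $u\in\overline\Omega$ of $J$ with
$\alpha\le J(u)\le\beta$. By Lemma \ref{bound} and the choice of $L$, it solves
\eqref{K} and $I(u)=J(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let
$$\Sigma_0=\{u\in E:\ \|u^+\|_p=\|u^-\|_p=\delta\}\subset\Omega .$$
By \eqref{low}, $\inf_{\Sigma_0}I_0>0$. For $\gamma\in\Gamma_n$ write
$g_\pm(y)=\|\gamma(y)^\pm\|_p$. By (ii) we have $\gamma(0)=0$, and by (i) we have
$I_0\circ\gamma\le I\circ\gamma<0$ on $\partial B_n$. With \eqref{low}, this gives
\begin{equation}\label{sep}
g_+(0)+g_-(0)=0,\qquad g_++g_->2\delta\ \text{ on }\partial B_n .
\end{equation}

\textbf{Step 1.} \emph{A sign-changing solution.} Let $\gamma\in\Gamma_2$, and
parametrize a quarter of $B_2$ by $y=(s\cos\tau,-s\sin\tau)$, where
$(s,\tau)\in[0,1]\times[0,\pi/2]$. By \eqref{sep}, $g_++g_--2\delta$ is negative
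for $s=0$ and positive for $s=1$. By (ii), $g_--g_+$ is nonpositive for $\tau=0$
and nonnegative for $\tau=\pi/2$. Miranda's theorem gives a point where
$g_+=g_-=\delta$. Thus $\gamma(B_2)$ meets $\Sigma_0$, and Proposition
\ref{minimax} provides a sign-changing solution.

\textbf{Step 2.} \emph{Least energy.} Let $m_b$ be the infimum of $I$ over the
sign-changing solutions, and let $\{u_j\}$ be a minimizing sequence. Take
$L=\infty$. The sequence is bounded by Lemma \ref{bound} and lies in $\Omega$ by
Lemma \ref{cone}. Since $u_j=Tu_j$, Lemma \ref{compact}(1) gives a subsequence
converging to some $u=Tu\in\overline\Omega$. This is a sign-changing solution with
$I(u)=m_b$. \qed

\section{Multiplicity}\label{S4}

\subsection{Proof of Theorem \ref{T2}}
Let $\{\varphi_j\}_{j\ge1}$ be an orthonormal basis of $E$. For $k\ge1$ set
$$
\Sigma_k=\{u\in\Sigma_0:\ \langle u,\varphi_1\rangle=\dots
=\langle u,\varphi_k\rangle=0\},\qquad \alpha_k=\inf_{\Sigma_k}I_0>0 .
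$$

\textbf{Step 1.} Let $\gamma\in\Gamma_{k+2}$. Since $\gamma$ is odd,
$g_\pm(-y)=g_\mp(y)$. By \eqref{sep}, the set
$U=\{y\in B_{k+2}:g_+(y)+g_-(y)<2\delta\}$ is a bounded symmetric open
neighborhood of $0$ in $\R^{k+2}$, and $g_++g_-=2\delta$ on $\partial U$. By the
Borsuk--Ulam theorem, the odd map
$$
y\mapsto\big(g_+(y)-g_-(y),\langle\gamma(y),\varphi_1\rangle,\dots,
\langle\gamma(y),\varphi_k\rangle\big)\in\R^{k+1}
$$
vanishes at some $y\in\partial U$, and then $\gamma(y)\in\Sigma_k$. Proposition
\ref{minimax} gives a sign-changing solution $u_k$ with $I(u_k)\ge\alpha_k$.

\textbf{Step 2.} Suppose that the nondecreasing sequence $\{\alpha_k\}$ is
bounded. By \eqref{low}, there is then a bounded sequence $v_k\in\Sigma_k$. The
orthogonality conditions force $v_k\rightharpoonup0$ in $E$, so $v_k\to0$ in
$L^p$. This contradicts $\|v_k^+\|_p=\delta$. Hence $I(u_k)\to\infty$. \qed

\section{Energy doubling of sign-changing solutions}\label{S5}
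In this section $f(u)=|u|^{p-2}u$. For $u\in E\setminus\{0\}$ put
$$
M(u)=\max_{t\ge0}I_0(tu)
=\Big(\frac12-\frac1p\Big)\Big(\frac{\|u\|}{\|u\|_p}\Big)^{\frac{2p}{p-2}},
\qquad \bar c=\inf_{E\setminus\{0\}}M .
$$

\noindent\textbf{Proof of Theorem \ref{T3}.}

\textbf{Step 1.} \emph{Convergence.} Since $I_b\le I_1$ for $b\le1$, the map
$\psi$ given by Lemma \ref{psi} for $n=2$ and $b=1$ serves for all $b\in(0,1]$. So
$m_b\le\max_{B_2}I_1\circ\psi$ by Proposition \ref{minimax}. Let $b_n\to0^+$. By
Lemma \ref{bound}, $\{w_{b_n}\}$ is bounded, and thus $A_n:=a+b_nD(w_{b_n})\to a$.
We have $w_{b_n}=T_{A_n}w_{b_n}\in\Omega$. By Lemma \ref{compact}(1), a
subsequence converges in $E$ to some $w_0=T_aw_0\in\overline\Omega$. This is a
sign-changing solution of \eqref{local}, and $m_{b_n}\to I_0(w_0)$ along the
subsequence.

\textbf{Step 2.} \emph{We have $I_0(w_0)>2\bar c$.} Testing \eqref{local} with
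$w_0^\pm$ gives $\|w_0^\pm\|^2=\|w_0^\pm\|_p^p$. Therefore
$I_0(w_0)=M(w_0^+)+M(w_0^-)\ge2\bar c$. Suppose that equality holds. Then $w_0^+$
minimizes $\|u\|/\|u\|_p$, and since $\|w_0^+\|^2=\|w_0^+\|_p^p$, its
Euler--Lagrange equation is \eqref{local}. So $w_0^+$ is a $C^2$ solution of
$a(r^2u')'=r^2(Vu-|u|^{p-2}u)$ on $(0,\infty)$. It vanishes on an interval where
$w_0<0$. Uniqueness for the initial value problem gives $w_0^+=0$, a
contradiction.

\textbf{Step 3.} \emph{We have $\limsup_{b\to0^+}c_b\le\bar c$.} Fix
$e\in E\setminus\{0\}$. Multiplying $e$ by a constant does not change $M(e)$, so
we may assume $I_0(e)<0$. Put $\beta=M(e)+\frac b4D(e)^2$ and $L=C_*\beta/a$. Then
$J(te)\le I_b(te)\le\beta$ for $t\in[0,1]$, and $J(e)\le I_b(e)<0$ for small $b$.
By \eqref{low} and Lemma \ref{compact}(2), the mountain pass theorem gives a
critical point $u$ of $J$ with $0<J(u)\le\beta$. By Lemma \ref{bound}, $u$ is a
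nontrivial solution of \eqref{K} and $c_b\le M(e)+\frac b4D(e)^2$. Now let $b\to0$
and take the infimum over $e$.

If $m_{b_n}\le2c_{b_n}$ for some sequence $b_n\to0^+$, then Steps 1 and 3 give
$I_0(w_0)\le2\bar c$, contrary to Step 2. Hence $m_b>2c_b$ for all small $b>0$.
\qed

\end{document}
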